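\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\Kdim}{K.dim}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
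\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\begin{document}
\title[Dimensions of twisted group algebras]{Dimensions of twisted group algebras of polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we compute the Krull dimension and the global dimension of the twisted group algebra $K^\alpha G$ of a virtually polycyclic group $G$ over an arbitrary field $K$. The Krull dimension is the largest Hirsch length of a subgroup on which the class of $\alpha$ has finite order, and the global dimension is the same number whenever it is finite. For free abelian groups this is Brookes' solution of a conjecture of McConnell and Pettit. We also obtain a corresponding formula for crossed products of virtually nilpotent groups over arbitrary division rings.
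\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Twisting the multiplication of a group algebra by a $2$-cocycle can lower its dimension drastically. The problem of determining by how much has been studied by a number of authors (e.g., see \cite{AR,MP,AG,Br,Gu2}).

We begin by describing the setting. If $K$ is a field, $G$ is a group and $\alpha\in Z^2(G,K^\times)$, the twisted group algebra $K^\alpha G$ has a basis $\{\bar g:g\in G\}$ with multiplication
$$\bar g_1\,\bar g_2=\alpha(g_1,g_2)\,\overline{g_1g_2}.$$
Suppose that $G$ is poly-$\Z$. Then the Krull dimension and the global dimension of $KG$ are both equal to the Hirsch length $h(G)$. Aljadeff and Rosset showed in \cite{AR} that
$$\gldim K^\alpha J\le \gldim K^\alpha G\le\gldim KG$$
for all subgroups $J\le G$, so every subgroup on which $\alpha$ is trivial gives a lower bound. For $G=\Z^n$ the algebra $K^\alpha G$ is a quantum torus. In this case McConnell and Pettit \cite{MP} conjectured that both dimensions equal the largest rank of a subgroup $J$ for which $K^\alpha J$ is commutative. After partial results, among them those of Aljadeff and Ginosar \cite{AG}, this was proved by Brookes \cite{Br}. To our knowledge no such formula has been available for general polycyclic groups, or even for nilpotent ones.

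The aim of this paper is to solve the problem for all virtually polycyclic groups, all fields and all cocycles. We show in Theorem \ref{thm-main} that
$$\Kdim K^\alpha G=\max\{h(J): J\le G,\ [\alpha|_J]\in H^2(J,K^\times)\text{ has finite order}\},$$
and that $\gldim K^\alpha G$ is given by the same formula whenever it is finite. As an application we determine which torsion-free virtually polycyclic groups and cocycles give hereditary algebras.

The proof is an induction on the Hirsch length, which forces us to work with crossed products $D*G$ over division rings. For these we prove an upper bound in terms of finite-dimensional modules and their stabilizers (Theorem \ref{thm-crossed}). The main difficulty is to descend such modules from the division ring of fractions of $D*A$ to $D$, where $A$ is an abelian normal subgroup. For central $A$ we take leading terms, as in the abelian case \cite{AG,Br}, using a form of the classical slope theory of difference modules. For non-central $A$ there need not be a $G$-invariant valuation with which to take leading terms. We then show that the action of $G$ forces finite-dimensional submodules to exist. This rests on the geometric invariant of Brookes and Groves \cite{BG} and on two theorems of Wadsley \cite{W1,W2}. The idea of playing such an invariant against a group of automorphisms goes back to Bergman \cite{Be}, and its use for polycyclic group rings to Roseblade \cite{Ro}; see \cite{BG2} for related work on quantum tori. Finally, Dirichlet's unit theorem shows that our upper bound is attained for twisted group algebras.

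\section{Crossed products and their modules}\label{sec-prel}

We refer to \cite{Pa,MR} for crossed products and noetherian rings, and to \cite{Se} for polycyclic groups. Modules are left modules, free abelian groups have finite rank, and $G$ always denotes a virtually polycyclic group.

A \emph{crossed product} $D*G$ over a division ring $D$ is a $G$-graded ring with identity component $D$ whose component of degree $g$ is $D\bar g$ for some unit $\bar g$. It is noetherian, and it is free on both sides over $D*J$ for every subgroup $J$. If $G$ is poly-$\Z$, then $D*G$ is an iterated skew Laurent extension of $D$, hence a domain of global dimension at most $h(G)$. A $D*G$-module is called \emph{finite-dimensional} if it has finite dimension over $D$.

Let $A$ be a free abelian normal subgroup of $G$. We write $D(A)$ for the division ring of fractions of $D*A$. The nonzero elements of $D*A$ form an Ore set in $D*G$, and the localization is a crossed product $D(A)*(G/A)$. The \emph{rank} of a module $M$ over $D*A$ is the dimension of $D(A)\otimes_{D*A}M$.

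If $B\trianglelefteq H\le G$ and $W$ is a $D*B$-module, then each $g\in H$ gives a conjugate module ${}^gW=\bar g\otimes W\subseteq\Ind_B^HW$. We call $W$ \emph{$H$-stable} if ${}^gW\cong W$ for all $g\in H$. We shall use Clifford theory in the following standard form (see \cite{Da}).

\begin{lemma}\label{lem-clifford}
Let $N\trianglelefteq G$, let $W$ be a $G$-stable simple $D*N$-module, and let $E=\End_{D*N}(W)^{\mathrm{op}}$. Then $\End_{D*G}(\Ind_N^GW)^{\mathrm{op}}$ is a crossed product $E*(G/N)$. For $N\le J\le G$ the functor
$$U\mapsto (\Ind_N^JW)\otimes_{E*(J/N)}U=W\otimes_EU$$
is an equivalence from the $E*(J/N)$-modules to those $D*J$-modules which are sums of copies of $W$ over $D*N$. These equivalences commute with restriction and conjugation.
\end{lemma}

Let $\Fitt(G)$ be the largest nilpotent normal subgroup of $G$, and put
$$\sigma(G):=h(G)-h(\Fitt(G)).$$
This number does not increase under passage to subgroups or quotients. Since $\Fitt(N)=N\cap\Fitt(G)$ for $N\trianglelefteq G$, it does not change under passage to subgroups of finite index.

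\begin{definition}\label{def-pair}
We write $\delta(D*G)$ for the largest Hirsch length of a subgroup $J$ such that $D*J$ has a nonzero finite-dimensional module. An \emph{inertial pair} for $D*G$ is a pair of subgroups $B\trianglelefteq H\le G$ such that $D*B$ has a nonzero finite-dimensional $H$-stable module. Its \emph{weight} is
$$h(B)+\sigma(H/B),$$
and we write $\omega(D*G)$ for the largest weight of an inertial pair.
\end{definition}

The pairs $(J,J)$ show that $\delta\le\omega$. If $(B,H)$ is an inertial pair and $H_1\le H$ has finite index, then $(B\cap H_1,H_1)$ is an inertial pair of the same weight. In particular, $\omega$ does not change if we replace $G$ by a subgroup of finite index, and neither does $\delta$. If the module $W$ in Lemma \ref{lem-clifford} is finite-dimensional, that lemma gives
\begin{equation}\label{eq-clifford}
\begin{split}
\delta(E*(G/N))+h(N)&\le\delta(D*G),\\
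\omega(E*(G/N))+h(N)&\le\omega(D*G).
\end{split}
\end{equation}

Following \cite{Ro}, we call a nontrivial free abelian normal subgroup $A$ of $G$ a \emph{plinth} if $A\otimes\Q$ is irreducible under every subgroup of finite index in $G$. Every infinite normal subgroup $N$ of $G$ contains a plinth of some subgroup of finite index in $G$. Indeed, $N$ has a nontrivial free abelian characteristic subgroup, and inside it we may take a nontrivial subgroup of least rank among those whose normalizer has finite index.

\section{Invariant norms}\label{sec-norms}

In this section $\F$ is a division ring which is complete for a discrete valuation $v\colon\F^\times\twoheadrightarrow\Z$, with valuation ring $\OO$. A \emph{norm} on a finite-dimensional $\F$-space $V$ is a map $\nu\colon V\to\R\cup\{\infty\}$ which is infinite only at $0$ and satisfies
$$\nu(cx)=v(c)+\nu(x)\quad\text{and}\quad\nu(x+y)\ge\min\{\nu(x),\nu(y)\}.$$
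By completeness, any two norms differ by a bounded function on $V\setminus\{0\}$. Comparing with the norm attached to a basis, we see that $\{\nu\ge0\}$ is a finitely generated $\OO$-module. Vectors whose norms are distinct modulo $\Z$ are linearly independent, so the finite values of $\nu$ form finitely many cosets of $\Z$.

Let $Q$ be a polycyclic group, and let $\F*Q$ be a crossed product in which conjugation by homogeneous units preserves $v$. For $P\le Q$ let $\U_P$ be the group of homogeneous units of $\F*P$. A norm on a nonzero finite-dimensional $\F*P$-module is \emph{$P$-invariant of slope $s$} if $s\colon\U_P\to\R$ is a homomorphism with
$$\nu(ux)=s(u)+\nu(x)\quad\text{for all }u\in\U_P\text{ and all }x.$$
Since norms differ by bounded functions, the slope depends only on the module. It takes rational values, because translation by $s(u)$ permutes finitely many cosets of $\Z$.

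The next lemma is the usual Newton polygon computation for difference modules (compare \cite[Chapter 14]{Ke} for commutative $\F$).

\begin{lemma}\label{lem-newton}
Let $V$ be a finite-dimensional $\F*Q$-module with a norm $\nu$, let $\varphi\in\U_Q$, and let $0\ne x\in V$. Then there is $\lambda(x)\in\R$ such that $\nu(\varphi^jx)-j\lambda(x)$ is bounded for $j\ge0$.
\end{lemma}

\begin{proof}
Let $\varphi^rx=\sum_{i<r}a_i\varphi^ix$ with $r$ minimal, and put $\lambda=\min_i v(a_i)/(r-i)$. The span of $x,\dots,\varphi^{r-1}x$ is stable under $\varphi$, and on it we may replace $\nu$ by the norm
$$\nu_0\Big(\sum_{i<r} c_i\varphi^ix\Big)=\min_i\big(v(c_i)+i\lambda\big).$$
This norm satisfies $\nu_0(\varphi y)\ge\nu_0(y)+\lambda$. Hence the numbers $\mu_j=\nu_0(\varphi^jx)-j\lambda$ are nondecreasing, and they vanish for $j\le r$. Suppose that $\mu_k=0<\mu_{k+1}$. Let $i$ be least with $v(a_i)=(r-i)\lambda$, and apply $\varphi^{k-i}$ to the relation above. In the resulting relation the term containing $\varphi^kx$ has norm $(k-i+r)\lambda$, while all other terms have larger norm. This is impossible, so all $\mu_j$ vanish.
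\end{proof}

\begin{proposition}\label{prop-norm}
Let $V$ be a finite-dimensional $\F*Q$-module. There is a subgroup $P_0$ of finite index in $Q$ such that, for every $P\le P_0$ of finite index, all composition factors of $V$ over $\F*P$ have $P$-invariant norms.
\end{proposition}

\begin{proof}
We use induction on $h(Q)$. If $Q$ is finite we take $P_0=1$. In general, we replace $Q$ by a subgroup of finite index over which $V$ has maximal length, and we pass to a composition factor. We may thus assume that $V$ is simple over all subgroups of finite index. It then suffices to find a $P$-invariant norm for one such subgroup $P$. We may also assume that $Q=N\rtimes\langle t\rangle$ with $t$ of infinite order.

By induction, $N$ has a characteristic subgroup $N_1$ of finite index such that $V$ contains a simple $\F*N_1$-submodule with an $N_1$-invariant norm. Then $V$ is a direct sum of conjugates of this submodule, and these have $N_1$-invariant norms as well. Collecting the simple $\F*N_1$-submodules according to their slopes gives a finite direct decomposition of $V$ which is permuted by $Q$. By our assumption on $V$ there is only one summand. So $V$ has an $N_1$-invariant norm $\nu$ whose slope $s$ is invariant under conjugation by $\U_Q$.

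Let $\varphi=\bar t$, and let $\lambda$ be the least of the numbers $\lambda(x_i)$ of Lemma \ref{lem-newton} for a basis $(x_i)$ of $V$. For every $x\in V$ the sequence $\nu(\varphi^jx)-j\lambda$ is then bounded below, and we put
$$\nu'(x)=\liminf_{j\to\infty}\big(\nu(\varphi^jx)-j\lambda\big)\in\R\cup\{\infty\}.$$
This map satisfies the ultrametric inequality, $\nu'(\varphi x)=\lambda+\nu'(x)$, and $\nu'(ux)=s(u)+\nu'(x)$ for $u\in\U_{N_1}$. Thus $\{\nu'=\infty\}$ is a submodule for $P=N_1\langle t\rangle$. It misses one of the $x_i$, so it is zero. Hence $\nu'$ is a $P$-invariant norm.
\end{proof}

\begin{notation}\label{not-slopes}
Let $A$ be a free abelian central subgroup of a polycyclic group $G$, and let $\psi\colon A\to\Z$ be a surjective homomorphism. Taking the minimum of $\psi$ on the support of an element of $D*A$ defines a discrete valuation on $D(A)$. Let $\F$ be the completion, and let $z=\bar a$ for some $a\in A$ with $\psi(a)=1$. Conjugation by each $\bar g$ preserves the valuation, so $D(A)*(G/A)$ extends to a crossed product $\F*(G/A)$.

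If $M$ is a $D*G$-module of finite rank over $D*A$, then Proposition \ref{prop-norm} applies to
$$M_\psi:=\F\otimes_{D*A}M.$$
We obtain a subgroup $G_0\ge A$ of finite index over which the composition factors of $M_\psi$ have invariant norms. The slope $s$ of such a factor vanishes on $D^\times$. So $\chi(g)=s(\bar g)$ defines a homomorphism $\chi\colon G_0\to\Q$ which extends $\psi$. We call these homomorphisms the \emph{slopes of $M_\psi$}.
\end{notation}

\section{The geometric invariant}\label{sec-geom}

Let $C$ be free abelian and let $C^*=\Hom(C,\R)$. We recall some notions from \cite[\S\S2--3]{BG}; a summary can be found in \cite{Gu1}.

The \emph{dimension} $\dim M$ of a nonzero $D*C$-module $M$ is the largest rank of a subgroup $B$ such that $M$ is not $D*B$-torsion. We put $\dim0=-1$. Then $\dim M=\max\{\dim M',\dim M/M'\}$ for all submodules $M'$. A nonzero finitely generated module is \emph{pure} if all its nonzero submodules have the same dimension, and \emph{critical} if all its proper quotients have smaller dimension. Every nonzero module contains a critical one. A critical module is pure, and any two of its nonzero submodules meet. Two critical modules are \emph{similar} if they have isomorphic nonzero submodules. This is an equivalence relation.

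Suppose that $M$ is finitely generated and that it is torsion over every subgroup which contains $B$ and has larger rank. Then $M$ has finite rank over $D*B$, as one sees by adjoining generators of $C$ one at a time. In particular, finitely generated modules of dimension $0$ are finite-dimensional.

For finitely generated $M$ the \emph{geometric invariant} $\Delta(M)\subseteq C^*$ is defined as follows: $\chi\notin\Delta(M)$ if and only if every $x\in M$ is annihilated by an element on whose support $\chi$ attains its minimum exactly once. It suffices to check this for $x$ in a generating set \cite[Proposition 3.1]{BG}. The definition gives $\Delta(M)=\Delta(M')\cup\Delta(M/M')$.

\begin{theorem}[Brookes--Groves, Wadsley]\label{thm-wadsley}
Let $M$ be a nonzero finitely generated $D*C$-module of dimension $m$. Then $\Delta(M)$ is a finite union of closed convex rational polyhedral cones, and it has dimension $m$. If $M$ is pure, the cones can all be taken of dimension $m$.
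\end{theorem}

The first assertion is \cite[Theorem A]{W1} together with \cite[Theorem 4.4]{BG}, and the second is proved in \cite{W2}. The linear spans of the $m$-dimensional cones are called the \emph{carriers} of $\Delta(M)$. They form a finite set of rational subspaces which depends only on the set $\Delta(M)$.

\begin{lemma}\label{lem-similar}
Similar critical modules have the same geometric invariant. If a module is a sum of critical submodules $X_i$ of dimension $m$, then each of its critical submodules of dimension $m$ is similar to some $X_i$.
\end{lemma}

\begin{proof}
Let $M'$ be a nonzero submodule of a critical module $M$. By Theorem \ref{thm-wadsley} the set $\Delta(M/M')$ is nowhere dense in $\Delta(M)$ and $\Delta(M')$ is closed. Hence $\Delta(M')=\Delta(M)$.

For the second assertion, let $Y\subseteq X_1+\dots+X_k$ be critical of dimension $m$, and let $i$ be least with $Y\cap(X_1+\dots+X_i)\ne0$. This intersection has dimension $m$ and embeds in a quotient of $X_i$, which must therefore be $X_i$ itself.
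\end{proof}

\subsection{Restriction to subgroups}

We need two facts on the image $\Delta(M)|_B$ of $\Delta(M)$ in $B^*$. Statements of this kind belong to the basic theory of the invariant (compare \cite[\S3]{BG}). We derive the precise forms we use from Proposition \ref{prop-norm}.

\begin{lemma}\label{lem-restrict}
Let $M$ be a $D*C$-module with a finite generating set $X$.
\begin{enumerate}
\item Let $1\ne B\le C$. If $M$ is $D*B$-torsion, then $\Delta(M)|_B$ lies in a finite union of hyperplanes. Otherwise $\Delta(M)|_B=B^*$.
\item Let $\dim M=n\ge1$, let $C_1\le C$ have rank $n+1$, and suppose that $M_1=(D*C_1)X$ is pure of dimension $n$. Then $\Delta(M_1)=\Delta(M)|_{C_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $M$ has finite rank over $D*B$, and let $\psi\colon B\to\Z$ be surjective. We use Notation \ref{not-slopes} and regard the slopes of $M_\psi$ as elements of $C^*$. We claim that
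\begin{equation}\label{eq-slope}
\text{every slope $\chi$ of $M_\psi$ lies in $\Delta(M)$.}
\end{equation}
Let $Y$ be the corresponding composition factor, over a subgroup $C_0$ of finite index. Since $\chi$ is rational and nonzero on $B$, there is $C_2\le C_0\cap\ker\chi$ such that $B\cap C_2=1$ and $BC_2$ has finite index in $C$. The ring $\OO*C_2$ is noetherian.

If $\chi\notin\Delta(M)$, then each $x\in X$ satisfies $x=fx$ for some $f$ supported in $\{\chi>0\}$. Iterating, we see that $M$ is spanned over $D$ by the elements $\bar cx$ with $x\in X$ and $\chi(c)\ge0$. Since $M_\psi$ is spanned by $M$ over $\OO$, it is generated over $\OO*C_2$ by the elements $z^{-k}\bar tx$, where $k$ is large and fixed and $t$ runs through a transversal for $BC_2$. So $Y$ is finitely generated over $\OO*C_2$. But then its norm is bounded below, which is absurd. This proves \eqref{eq-slope}.

(1) If $M$ is $D*B$-torsion, the assertion follows by looking at annihilators in $D*B$ of the elements of $X$. Otherwise we may enlarge $B$ until its rank is maximal subject to $M$ not being $D*B$-torsion. Then $M$ has finite nonzero rank over $D*B$. By \eqref{eq-slope} the closed cone $\Delta(M)|_B$ contains all surjections $B\to\Z$, so it equals $B^*$.

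(2) The inclusion $\Delta(M)|_{C_1}\subseteq\Delta(M_1)$ follows from the definition. By Theorem \ref{thm-wadsley} it remains to show that every $n$-dimensional convex rational cone $\tau\subseteq\Delta(M_1)$ lies in the closed set $\Delta(M)|_{C_1}$. Write $C_1=B\times\langle a\rangle$ in such a way that restriction to $B$ is injective on the span of $\tau$. As $\dim M=n$, the rank of $M$ over $D*B$ is finite. For $x\in X$ choose a nonzero annihilator
$$f_x=\sum_{i=0}^{d_x}f_{x,i}\,\bar a^i,\qquad f_{x,i}\in D*B,$$
with $d_x$ minimal. The rational points $\chi\in\tau$ for which $\chi|_B$ is nonzero and injective on the support of each $f_{x,i}$ are dense in $\tau$. Take such a point, scaled so that $\psi=\chi|_B$ maps onto $\Z$. By \eqref{eq-slope} it suffices to show that $\chi$ is the restriction of a slope of $M_\psi$.

Suppose that it is not. Choose $a'\in C_0\cap C_1$ with $a'\notin B$ and $\chi(a')=0$. Then no slope vanishes on $a'$. So each composition factor of $M_\psi$ is generated over $\OO*\langle a'\rangle$ by $\{\nu\ge0\}$, and $M_\psi$ is a noetherian $\OO*\langle a'\rangle$-module. Consider the valuation
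$$v_\chi\Big(\sum c_i\bar a^i\Big)=\min_i\big(v(c_i)+i\chi(a)\big)$$
on $\F*\langle a\rangle$, and the subring $\Lambda=\{v_\chi\ge0\}\supseteq\OO*\langle a'\rangle$. For $x\in X$ the ascending chain $z^{-k}\Lambda x$ in $M_\psi$ becomes stationary. Hence the image of $x$ is annihilated by an element of $1+z\Lambda$. By the minimality of $d_x$, this element is a left multiple of $f_x$ in $\F*\langle a\rangle$.

The distance between the first and the last index $i$ at which the minimum in $v_\chi$ is attained is additive on products. So for $f_x$ the minimum is attained at only one index. By the choice of $\chi$, it follows that $\chi$ attains its minimum only once on the support of $f_x$. This holds for all $x\in X$, contradicting $\chi\in\Delta(M_1)$.
\end{proof}

\subsection{Stable modules over plinths}

The following result will replace the use of valuations for non-central subgroups.

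\begin{proposition}\label{prop-rigid}
Let $A\le C$ be free abelian normal subgroups of $H$ such that $A$ is a plinth of rank $n\ge2$ and $C/A$ is a plinth in $H/A$. Let $D*H$ be a crossed product, and let $V$ be a nonzero $H$-stable $D*C$-module which is torsion-free of finite rank over $D*A$. Then there is a subgroup $1\ne C'\le C$, with $C'\cap A=1$ and with normalizer of finite index in $H$, such that $V$ contains a nonzero finite-dimensional $D*C'$-submodule.
\end{proposition}

\begin{proof}
Let $M$ be a critical submodule of $V$. By Lemma \ref{lem-restrict}(1) some carrier $L$ of $\Delta(M)$ maps onto $A^*$. If $\dim L>n$, then $L$ maps onto $(A\times\langle c\rangle)^*$ for some $c\in C\setminus A$. But $M$ is torsion over $A\times\langle c\rangle$, since it has finite rank over $D*A$, and this contradicts the same lemma. Thus $\dim M=n$, and $L$ maps isomorphically onto $A^*$.

Since $V$ is torsion-free of finite rank, a maximal independent family of critical submodules is finite. Every critical submodule meets the sum of this family. By Lemma \ref{lem-similar}, the critical submodules of $V$ therefore have only finitely many geometric invariants. These are permuted by $H$. After passing to a subgroup of finite index we may assume that $H$ preserves $\Delta(M)$ and each of its carriers.

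Call a rational $H$-space \emph{irreducible} if no subgroup of finite index preserves a proper nonzero rational subspace. The spaces $A^\perp\subseteq C^*$ and $C^*/A^\perp=A^*$ are irreducible. So each carrier $L'$ either equals $A^\perp$ or maps isomorphically onto $A^*$. In particular, all carriers are irreducible, and distinct carriers meet only in $0$.

If $\Delta(M)\cap L'\ne L'$, then the boundary of $\Delta(M)\cap L'$ in $L'$ is an $H$-invariant rational polyhedral cone of dimension $n-1\ge1$. The spans of its $(n-1)$-dimensional pieces form a finite $H$-invariant set, which contradicts irreducibility. Hence $\Delta(M)$ is the union of its carriers.

Let $C'=\{c\in C:\chi(c)=0\text{ for all }\chi\in L\}$. This subgroup is nontrivial, it is normalized by $H$, and it meets $A$ trivially. The space $(C')^*=C^*/L\cong A^\perp$ is irreducible.

We claim that $L$ is the only carrier. Any other carrier $L'$ embeds in $(C')^*$, and so maps isomorphically onto it. If such an $L'$ exists, then $C'$ has rank $n$, and $M$ is not $D*C'$-torsion by Lemma \ref{lem-restrict}(1). All proper quotients of $M$ are $D*C'$-torsion, so $M$ is torsion-free over $D*C'$. Now choose $1\ne a\in A$ and put $C_1=C'\times\langle a\rangle$. The module $M_1$ of Lemma \ref{lem-restrict}(2) is torsion-free over $D*C'$ and torsion over $D*C_1$, so it is pure of dimension $n$. Therefore
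$$\Delta(M_1)=L|_{C_1}\cup\bigcup_{L'\ne L}L'|_{C_1}.$$
Here $L|_{C_1}$ is the line of characters which vanish on $C'$, and it meets each $L'|_{C_1}$ only in $0$. As $n\ge2$, this set is not a union of $n$-dimensional convex cones. This contradicts Theorem \ref{thm-wadsley} and proves the claim.

Thus $\Delta(M)=L$. By Lemma \ref{lem-restrict}(1), $M$ is torsion over every nontrivial subgroup of $C'$. So its finitely generated $D*C'$-submodules are finite-dimensional.
\end{proof}

\section{Descent from division rings of fractions}\label{sec-descent}

We are now ready for the main step.

\begin{theorem}\label{thm-descent}
Let $A$ be a free abelian normal subgroup of a polycyclic group $G$. Then for every crossed product $D*G$ we have
$$\omega\big(D(A)*(G/A)\big)\le\omega(D*G).$$
\end{theorem}

\begin{proof}
Let $(B/A,H/A)$ be an inertial pair for $D(A)*(G/A)$, with module $V$ and weight
$$w=h(B)-h(A)+\sigma(H/B).$$
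Then $V$ is an $H$-stable $D*B$-module which is torsion-free of finite nonzero rank over $D*A$. We show that $\omega(D*H)\ge w$, for all division rings at once, by induction on the lexicographically ordered pair $(h(A),h(B))$. There is nothing to prove if $A=1$. We shall freely replace $(B,H)$ by $(B\cap H_1,H_1)$, where $H_1\ge A$ has finite index in $H$.

If $A$ is not a plinth in $H$, we may assume that $H$ normalizes a subgroup $A_1$ with $1<A_1<A$ and $A/A_1$ torsion-free. Since $D(A)=D(A_1)(A/A_1)$, two applications of the inductive hypothesis give
$$w\le\omega\big(D(A_1)*(H/A_1)\big)\le\omega(D*H).$$
So let $A$ be a plinth of rank $n$, and let $B_0$ be its centralizer in $B$. We distinguish three cases.

\smallskip
\emph{Case 1: $n=1$.} We may assume that $A=\langle a\rangle$ is central in $H$. Let $\psi(a)=1$. The division ring $\F$ of Notation \ref{not-slopes} then has residue ring $D$, and $V_\psi$ is $H$-stable. By Proposition \ref{prop-norm} there is a characteristic subgroup $B_1/A$ of finite index in $B/A$ over which the composition factors of $V_\psi$ have invariant norms. Let $Y$ be one of them, with norm $\nu$ and slope $\chi\colon B_1\to\Q$. It is stable under a subgroup $H_1\ge B_1$ of finite index in $H$. Hence $B'=\ker\chi$ is normal in $H_1$, and $h(B')=h(B)-1$.

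For $\mu\in\R$ consider the $D*B'$-module
$$Y_\mu=\{y:\nu(y)\ge\mu\}/\{y:\nu(y)>\mu\}.$$
It is finite-dimensional, because $D$-independent elements of $Y_\mu$ lift to $\F$-independent elements of $Y$. Moreover $Y_{\mu+1}\cong{}^aY_\mu$, and $Y_\mu\ne0$ only for finitely many $\mu$ modulo $\Z$. So the set $\Omega$ of isomorphism classes of composition factors of the $Y_\mu$ is a finite nonempty union of $A$-orbits.

The set $\Omega$ does not depend on the invariant norm. Indeed, if $\nu'$ is another one and $|\nu-\nu'|\le k$, then $\{\nu'\ge\mu\}/\{\nu'>\mu\}$ is a subquotient of $\{\nu\ge\mu-k\}/\{\nu>\mu+k\}$, which has a finite filtration by modules $Y_{\mu'}$. It follows that $H_1$ permutes $\Omega$.

Let $H'$ be the stabilizer in $H_1$ of an element of $\Omega$. Then $(B',H')$ is an inertial pair, and $H'A$ has finite index in $H$. So $H'/B'$ maps onto a subgroup of finite index in $H/B$, and the weight of $(B',H')$ is at least $h(B)-1+\sigma(H/B)=w$.

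\smallskip
\emph{Case 2: $n\ge2$ and $B_0/A$ is finite.} The centre of $\Fitt(H)$ meets $A$ in a nontrivial normal subgroup of $H$, which has finite index in $A$. So $\Fitt(H)$ centralizes $A$, and $h(B\cap\Fitt(H))\le n$. This gives
$$h(\Fitt(H))\le n+h(\Fitt(H/B)),$$
that is, $\sigma(H)\ge w$. Thus the inertial pair $(1,H)$ has weight at least $w$.

\smallskip
\emph{Case 3: $n\ge2$ and $B_0/A$ is infinite.} We may assume that $B_0/A$ contains a plinth $C/A$ of $H/A$. Choose a surjection $\psi\colon A\to\Z$. Applying Notation \ref{not-slopes} to the $D*C$-module $V$, we see that $\psi$ extends to a homomorphism from a subgroup of finite index in $C$ to $\Q$. After replacing $C/A$ by a suitable subgroup $(C/A)^k$, we may assume that it extends to $C$. Then $[C,C]$ is a normal subgroup of $H$ contained in $\ker\psi$. Since $A$ is a plinth, it is trivial, and so $C$ is free abelian.

Let $C'$ be given by Proposition \ref{prop-rigid}. We may assume that $C'\trianglelefteq H$. The set $\Omega$ of isomorphism classes of finite-dimensional simple $D*C'$-submodules of $V$ is nonempty and $H$-invariant. For $W\in\Omega$ let $V_W$ be the sum of all submodules isomorphic to $W$. The $V_W$ are independent. Summing them over the $A$-orbits in $\Omega$, we obtain independent nonzero $D*A$-submodules of $V$. So there are only finitely many $A$-orbits.

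Fix $W\in\Omega$, let $H'$ be its stabilizer, and put $B'=B\cap H'$ and $A'=A\cap H'$. Then $V_W$ is an $H'$-stable $D*B'$-module. The subgroup $H'A$ has finite index in $H$, so $\sigma(H'/B')=\sigma(H/B)$. Since $H'A$ normalizes $A'$, either $A'=1$ or $A'$ has finite index in $A$.

Suppose that $A'=1$. Then the spaces $\bar aV_W$, $a\in A$, are independent, so $V$ contains the free module $(D*A)\otimes_DV_W$. Hence $V_W$ is finite-dimensional, and $(B',H')$ is an inertial pair. Since $B'A=B\cap H'A$, we have $h(B')=h(B)-n$. So this pair has weight $w$.

Suppose finally that $A'$ has finite index in $A$. Then $H'$ has finite index in $H$. Lemma \ref{lem-clifford} gives a crossed product $E*(H'/C')$ and an $H'/C'$-stable $E*(B'/C')$-module $U$ with $V_W\cong W\otimes_EU$. Put $A_2=A'C'/C'\cong A'$.

We claim that $U$ has finite nonzero rank over $E*A_2$. The module $E*A_2$ corresponds to $P=\Ind_{C'}^{A'C'}W$, which is free of finite rank over $D*A'$. Since $V$ has finite rank over $D*A'$, the rank of $U$ is finite. Every nonzero left ideal of the domain $E*A_2$ contains a copy of $E*A_2$. So every nonzero submodule of $P$ contains a copy of $P$, and all proper quotients of $P$ are $D*A'$-torsion. If $U$ were torsion, then $V_W$ would be a sum of such quotients. But $V$ is torsion-free, and the claim follows.

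Thus $E(A_2)\otimes_{E*A_2}U$ makes $(B'/A'C',H'/A'C')$ an inertial pair for the crossed product $E(A_2)*(H'/A'C')$, of weight $w-h(C')$. Since $h(A_2)=n$ and $h(B'/C')<h(B)$, the inductive hypothesis gives $\omega(E*(H'/C'))\ge w-h(C')$. By \eqref{eq-clifford} we obtain $\omega(D*H)\ge w$.
\end{proof}

\section{Dimensions of crossed products}\label{sec-dim}

We write $\fd$ for flat dimension. Since our rings are noetherian, their global dimension is the supremum of the flat dimensions of their modules. We first collect some known facts.

\begin{lemma}\label{lem-basic}
Let $R=D*G$, and let $R_1=D*G_1$ for a subgroup $G_1$ of finite index.
\begin{enumerate}
\item We have $\Kdim R=\Kdim R_1$. If $\gldim R$ is finite, then $\gldim R=\gldim R_1$.
\item If $G$ is poly-$\Z$, then $\delta(R)\le\Kdim R\le\gldim R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $R$ is free of finite rank over $R_1$ on both sides, and $R_1$ is a bimodule summand of $R$. This gives the first assertion and $\gldim R_1\le\gldim R$. Suppose that $\fd_RM=d<\infty$, and choose a right module $N$ with $\Tor^R_d(N,M)\ne0$. The functor $\Tor_d^R(-,M)$ is left exact, and $N$ embeds in $\Hom_{R_1}(R,N)\cong N\otimes_{R_1}R$. Hence $\Tor_d^{R_1}(N,M)\ne0$.

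(2) Let $W$ be a nonzero finite-dimensional $D*J$-module and let $k$ be the prime field of $D$. With the diagonal action, $W\otimes_kkJ$ is a free $D*J$-module of finite rank. The map $I\mapsto W\otimes_kI$ embeds the lattice of left ideals of $kJ$ into its lattice of submodules. Since $\Kdim kJ=h(J)$ by \cite{Sm}, we get $h(J)\le\Kdim D*J\le\Kdim R$.

An iterated skew Laurent extension of a division ring is Auslander regular \cite[Chapter III]{LvO}. The Krull dimension of an Auslander regular ring is at most its global dimension \cite[\S4]{Le}. This gives the second inequality.
\end{proof}

\begin{theorem}\label{thm-crossed}
Let $R=D*G$ be a crossed product of a poly-$\Z$ group over a division ring. Then
$$\delta(R)\le\Kdim R\le\gldim R\le\omega(R).$$
\end{theorem}

\begin{proof}
Only the last inequality remains. We prove it by induction on $h(G)$, for all $D$ at once. Let $G\ne1$. By Lemma \ref{lem-basic}(1) we may assume that $G$ has a plinth $A$, of rank $n$ say, such that $G/A$ is poly-$\Z$. We show that $\fd_RM\le\omega(R)$ for every $R$-module $M$, by a second induction on the dimension $m$ of $M$ as a $D*A$-module.

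A bound on flat dimension passes to extensions and to directed unions. So it suffices to find, in every $M$ of dimension $m\ge0$, a nonzero $R$-submodule which satisfies the bound. If $M$ has a nonzero $D*A$-submodule of dimension less than $m$, then the $R$-submodule it generates will do. So we assume that there is none.

Let $X$ be a critical $D*A$-submodule of $M$. Let $G_1\ge A$ be the stabilizer of its similarity class, and put $M_1=\sum_{g\in G_1}\bar gX$. The sum of the modules $\bar gM_1$ over $gG_1\in G/G_1$ is direct. Indeed, by Lemma \ref{lem-similar}, a critical submodule of the intersection of one of them with the sum of the others would be similar to two dissimilar conjugates of $X$. Hence $RX\cong\Ind_{G_1}^GM_1$, and
$$\fd_RRX\le\fd_{D*G_1}M_1.$$
If $G_1$ has infinite index, then $h(G_1)<h(G)$, and the right hand side is at most $\omega(D*G_1)\le\omega(R)$. So let $G_1$ have finite index. It permutes the carriers of $\Delta(X)$, by Lemma \ref{lem-similar}. Since $A$ is a plinth, it follows that $m=0$ or $m=n$.

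Let $m=0$. Then $X$ is simple, finite-dimensional and $G_1$-stable. By Lemma \ref{lem-clifford} we have $M_1\cong X\otimes_EU$ for an $E*(G_1/A)$-module $U$. The exact functor $X\otimes_E-$ takes projective modules to summands of sums of copies of $\Ind_A^{G_1}X$, and these have flat dimension at most $\gldim D*A\le n$. By induction and \eqref{eq-clifford} we get
$$\fd_{D*G_1}M_1\le n+\gldim E*(G_1/A)\le n+\omega(E*(G_1/A))\le\omega(R).$$

Let $m=n$. Then $M$ is torsion-free over $D*A$, so there is an exact sequence
$$0\to M\to D(A)\otimes_{D*A}M\to T\to0$$
in which $T$ has dimension less than $n$. Thus $\fd_RT\le\omega(R)$. The middle term is a module over the localization $R'=D(A)*(G/A)$, which is flat over $R$. By induction and Theorem \ref{thm-descent}, its flat dimension over $R$ is at most
$$\gldim R'\le\omega(R')\le\omega(R).$$
Hence $\fd_RM\le\omega(R)$.
\end{proof}

\begin{corollary}\label{cor-nilpotent}
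Suppose that $\sigma(G)\le1$, for instance that $G$ is virtually nilpotent. Then every crossed product $D*G$ over a division ring has Krull dimension $\delta(D*G)$. If its global dimension is finite, it also equals $\delta(D*G)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-basic}(1) and Theorem \ref{thm-crossed} it suffices to show that $\omega\le\delta$. Let $(B,H)$ be an inertial pair with module $W$. If $\sigma(H/B)=0$, its weight is $h(B)\le\delta(D*G)$. Otherwise its weight is $h(B)+1$, and some $t\in H$ has infinite order modulo $B$. An isomorphism ${}^tW\cong W$ extends $W$ to a module over the skew Laurent extension $D*(B\langle t\rangle)$ of $D*B$.
\end{proof}

\begin{remark}
We do not know whether Corollary \ref{cor-nilpotent} holds for arbitrary division rings when $\sigma(G)\ge2$. We show next that for twisted group algebras no restriction on $G$ is needed.
\end{remark}

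\section{Twisted group algebras}\label{sec-twisted}

To close the gap between $\delta$ and $\omega$ we need large subgroups on which a given cocycle is trivial. If a group $U$ acts on a vector space $\fn$, we write $\fn^U$ for the fixed space and $\fn(U)=\sum_{u\in U}(u-1)\fn$.

\begin{lemma}\label{lem-units}
Let $\fn$ be a finite-dimensional nilpotent Lie algebra over $\Q$. Let $U\le\Aut(\fn)$ be a free abelian group of semisimple automorphisms whose eigenvalues are algebraic units. Then $\fn(U)$ contains an abelian subalgebra of dimension at least $h(U)$.
\end{lemma}

\begin{proof}
We use induction on $h(U)$. Let $U\ne1$. Passing to a subgroup of finite index, we may assume that the eigenvalues generate a torsion-free group. Consider the first term of the upper central series of $\fn$ on which $U$ acts nontrivially, and choose in it a nontrivial irreducible $U$-submodule $\fb$. Then $\fb\subseteq\fn(U)$ and $[\fb,\fn]\subseteq\fn^U$, so that
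\begin{equation}\label{eq-adjoint}
[ux,y]=[x,u^{-1}y]\qquad(u\in U,\ x\in\fb,\ y\in\fn).
\end{equation}
Let $U_0$ be the kernel of the action on $\fb$. Then $U/U_0$ is infinite. By induction, $\fn(U_0)$ contains an abelian subalgebra of dimension at least $h(U_0)$. By \eqref{eq-adjoint} the space $\fb$ commutes with $\fn(U_0)$, and by semisimplicity it meets $\fn(U_0)$ only in $0$. So it suffices to find an abelian subspace of $\fb$ of dimension at least $h(U/U_0)$.

The image of $\Q U$ in $\End(\fb)$ is a number field $F$. We have $\fb=Fx_0$ for some $x_0$, and $U/U_0$ embeds in the group of units of $F$. If $[\fb,\fb]=0$, then $\fb$ itself will do, by Dirichlet's unit theorem.

Let $[\fb,\fb]\ne0$. If $\sum q_uu$ vanishes in $F$, then \eqref{eq-adjoint} shows that $\sum q_uu^{-1}$ is not invertible on $\fb$, so it vanishes in $F$ as well. Hence $u\mapsto u^{-1}$ induces an automorphism of $F$, which has order two since $U/U_0$ is infinite. Let $F_0$ be its fixed field. For $a,b\in F_0$ we have
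$$[ax_0,bx_0]=[x_0,abx_0]=[bx_0,ax_0],$$
so $F_0x_0$ is abelian. The elements of $U/U_0$ are units of norm $1$ over $F_0$. If $F$ and $F_0$ have $r$ and $r_0$ archimedean places, Dirichlet's theorem gives
$$h(U/U_0)\le r-r_0\le r_0\le[F_0:\Q].\qedhere$$
\end{proof}

\begin{proposition}\label{prop-isotropic}
Let $G$ be polycyclic and let $\alpha\in Z^2(G,K^\times)$. Then $G$ has a free abelian subgroup of rank at least $\sigma(G)$ on which $\alpha$ is a coboundary.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group of homogeneous units of $K^\alpha G$ generated by lifts of a finite generating set of $G$. Since $G$ is finitely presented, the central subgroup $\Gamma\cap K^\times$ is finitely generated. So $\Gamma$ is polycyclic, and $\sigma(\Gamma)\ge\sigma(G)$.

After replacing $\Gamma$ by a subgroup of finite index, we may assume that $\Gamma$ is torsion-free and, by Mal'cev's theorem, that $\Gamma/N$ is free abelian for $N=\Fitt(\Gamma)$. Let $\fn$ be the rational Lie algebra of $N$. We may also assume that the Zariski closure $\mathbf G$ of $\Ad(\Gamma)$ in $\Aut(\fn)$ is connected. As a connected solvable $\Q$-group, $\mathbf G$ is the semidirect product of its unipotent radical and a $\Q$-torus $\mathbf T$ (see \cite{Bo}). Let $U\le\mathbf T(\Q)$ be the image of $\Gamma$ under the projection to $\mathbf T$.

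The image of $\gamma\in\Gamma$ in $U$ has the same eigenvalues as $\Ad\gamma$. These are algebraic units, since $\gamma$ acts on the upper central factors of $N$, which are free abelian. The kernel of $\Gamma\to U$ contains $N$, acts unipotently on these factors, and is abelian modulo $N$. So it is nilpotent and equals $N$. Thus $U$ is free abelian of rank $\sigma(\Gamma)$.

Let $\fa\subseteq\fn(U)$ be given by Lemma \ref{lem-units}. Then $N\cap\exp\fa$ is free abelian of rank $\dim\fa\ge\sigma(G)$. The logarithms of the elements of $\Gamma\cap K^\times$ are fixed by $\mathbf G$, and $\fn^U\cap\fn(U)=0$. Hence $N\cap\exp\fa$ is a group of homogeneous units which meets $K^\times$ trivially. It maps isomorphically onto a subgroup of $G$, and on this subgroup $\alpha$ is a coboundary.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm-main}
Let $K$ be a field, let $G$ be a virtually polycyclic group, and let $\alpha\in Z^2(G,K^\times)$. Then
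$$\Kdim K^\alpha G=\max\{h(J): J\le G,\ [\alpha|_J]\in H^2(J,K^\times)\text{ has finite order}\}.$$
If $\gldim K^\alpha G$ is finite, it is equal to the same number. This is the case whenever $K$ has characteristic $0$, or $K$ has characteristic $p$ and $G$ has no element of order $p$.
\end{theorem}

\begin{proof}
The last assertion follows from the inequality $\gldim K^\alpha G\le\gldim KG$ of \cite{AR}, since $\gldim KG$ is finite in these cases by Serre's theorem. For the rest we may assume that $G$ is poly-$\Z$, by Lemma \ref{lem-basic}(1). Let $\bar K$ be an algebraic closure of $K$.

We first check that the maximum in the statement equals both $\delta(K^\alpha G)$ and $\delta(\bar K^\alpha G)$. If $K^\alpha J$ has a module of finite dimension $r>0$, then taking determinants shows that $[\alpha|_J]^r=1$. Conversely, let $[\alpha|_J]$ have finite order. Over $\bar K$ the cocycle $\alpha|_J$ is then cohomologous to one with values in a finite group of roots of unity. The corresponding central extension of $J$ is polycyclic, hence residually finite, so it splits over a subgroup of finite index. Inducing a one-dimensional module from this subgroup gives a nonzero finite-dimensional $\bar K^\alpha J$-module. Finally, since $K^\alpha J$ is a finitely generated algebra, any such module is defined over a finite extension of $K$. So it yields a nonzero finite-dimensional $K^\alpha J$-module.

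Next we show that $\omega(\bar K^\alpha G)\le\delta(\bar K^\alpha G)$. Let $(B,H)$ be an inertial pair. A composition factor $W$ of its module is stable under a subgroup of finite index in $H$ which contains $B$, so we may assume that $W$ is $H$-stable. By Schur's lemma $\End(W)=\bar K$. The crossed product in Lemma \ref{lem-clifford} is a $\bar K$-algebra, so it is a twisted group algebra $\bar K^\beta(H/B)$. Proposition \ref{prop-isotropic} and \eqref{eq-clifford} now give
$$h(B)+\sigma(H/B)\le h(B)+\delta\big(\bar K^\beta(H/B)\big)\le\delta(\bar K^\alpha G).$$

Since $\Tor$ commutes with extension of the ground field, we have $\gldim K^\alpha G\le\gldim\bar K^\alpha G$. Applying Theorem \ref{thm-crossed} over $K$ and over $\bar K$, we conclude that
$$\delta(K^\alpha G)\le\Kdim K^\alpha G\le\gldim K^\alpha G\le\omega(\bar K^\alpha G)\le\delta(K^\alpha G).\qedhere$$
\end{proof}

A virtually polycyclic group of Hirsch length at least $2$ contains a copy of $\Z^2$. On $\langle x,y\rangle\cong\Z^2$ the order of $[\alpha]$ is the order of $\alpha(x,y)\alpha(y,x)^{-1}$ in $K^\times$. We therefore obtain

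\begin{corollary}
Let $G$ be torsion-free and virtually polycyclic. Then $K^\alpha G$ is hereditary if and only if $\alpha(x,y)\alpha(y,x)^{-1}$ is not a root of unity for any $x,y\in G$ which generate a free abelian group of rank $2$.
\end{corollary}

\begin{example}
Let $\Gamma$ be the group of upper unitriangular integer $n\times n$ matrices, $n\ge3$, with centre $Z=\langle z\rangle$. Let $q\in K^\times$ have infinite order. The ring $R=K\Gamma/(z-q)$ is a twisted group algebra $K^\alpha(\Gamma/Z)$.

For $Z\le J\le\Gamma$ the class of $\alpha$ has finite order on $J/Z$ if and only if $Z\cap[J,J]=1$. Indeed, the elements of $[J,J]$ have determinant $1$ on any finite-dimensional module. Conversely, if $Z\cap[J,J]=1$, then $z\mapsto q$ extends to a character $J\to\bar K^\times$.

The matrices whose nonzero off-diagonal entries lie in the first row and the last column form a normal Heisenberg subgroup of Hirsch length $2n-3$. Any $J$ as above meets it in an abelian subgroup, which has Hirsch length at most $n-1$. So $h(J)\le h(\Gamma)-(n-2)$. Equality holds for the group of matrices whose entries in the positions $(1,2),\dots,(1,n-1)$ vanish. Hence
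$$\Kdim R=\gldim R=\binom{n-1}{2}.$$
For $n=3$ this recovers the well-known fact that the two-dimensional quantum torus with parameter $q$ is hereditary.
\end{example}

\end{document}
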